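\documentclass[letterpaper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,dsfont}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\one}{\mathds{1}}
\newcommand{\ep}{\epsilon}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\dv}{\operatorname{div}}

\title[Schr\"odinger eigenfunctions and spectral projections]{Restriction estimates for Schr\"odinger eigenfunctions with rough potentials are equivalent to spectral projection estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which $L^q$ and restriction estimates for eigenfunctions on a compact manifold survive the addition of a rough potential. To each spectral window $[\lambda,\lambda+\ep(\lambda)]$ we attach a class of real potentials: the bounded functions for $\ep=\lambda^{-1}$, the H\"older space $C^{\alpha-1}$ for $\ep=\lambda^{-\alpha}$, and a logarithmic class for $\ep=1/\log\lambda$. An estimate holds for the exact eigenfunctions of $-\Delta_g+V$, for every $V$ in the class, if and only if it holds for the spectral projections of $-\Delta_g$ in that window. In particular, on every nonpositively curved manifold the logarithmically improved bounds of B\'erard, Hassell--Tacy and Chen hold in the logarithmic class and are attained there by exact eigenfunctions of a fixed operator. On every manifold of dimension $n\geq3$, a generic continuous potential has eigenfunctions of size $\lambda^{(n-2)/2-o(1)}$.
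\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(M,g)$ is a smooth, closed, connected Riemannian manifold of dimension $n\geq 2$, and
\[
H_V=-\Delta_g+V
\]
with $V$ real. We ask how large a solution of $H_Ve_\lambda^V=\lambda^2e_\lambda^V$ can be on a submanifold when only the regularity of $V$ is known. Fix $2\leq q\leq\infty$ and a compact smooth embedded submanifold $\Sigma$ of dimension $0\leq k\leq n$, possibly with boundary. The choice $\Sigma=M$ is allowed. Put
\[
P=\sqrt{-\Delta_g},\qquad \gamma=\frac{n-1}{2}-\frac kq .
\]

For $V\equiv0$, the general eigenfunction bounds come from bounds for spectral projections. The $L^2(M)\to L^q(\Sigma)$ norm of $\one_{[\lambda,\lambda+1]}(P)$ was estimated by Sogge \cite{Sogge} for $k=n$, and by Burq, G\'erard and Tzvetkov \cite{BGT} and Hu \cite{Hu} for $k<n$. It is $O(\lambda^\gamma)$ when
\begin{equation}\label{range}
k=n,\ q>\tfrac{2(n+1)}{n-1},\qquad\text{or}\qquad k=n-1,\ q>\tfrac{2n}{n-1},\qquad\text{or}\qquad k\leq n-2,\ q>2 .
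\end{equation}
If $M$ has nonpositive sectional curvature and \eqref{range} holds, then
\begin{equation}\label{logbound}
\|\one_{[\lambda,\lambda+(\log\lambda)^{-1}]}(P)\|_{L^2(M)\to L^q(\Sigma)}\lesssim\lambda^\gamma(\log\lambda)^{-1/2}.
\end{equation}
This is due to B\'erard \cite{Berard} for $q=\infty$, to Hassell and Tacy \cite{HT} for $k=n$, and to Chen \cite{Chen} for $k<n$. On flat tori much thinner windows can be treated; see the survey \cite{Germain}.

Estimates of this kind were carried over to critically singular potentials, in $L^{n/2}(M)$ or the Kato class, by Blair, Sire and Sogge \cite{BSS} and by Blair, Huang, Sire and Sogge \cite{BHSS}. Blair and Park \cite{BP} proved restriction estimates in codimensions one and two, with improvements for nonpositive curvature and for tori. Huang, Wang and Zhang \cite{HWZ} treated all codimensions.

In these works a bound for a whole window is proved first and then specialized to one eigenfunction. When $V\equiv0$, the second step is expected to lose a great deal. On a hyperbolic surface, for instance, the conjectured sup norm bound is $O(\lambda^\sigma)$ for all $\sigma>0$ (see \cite{IS}), whereas \eqref{logbound} gives $\lambda^{1/2}(\log\lambda)^{-1/2}$. We show that nothing is lost in this step once one asks for a bound valid for a class of rough potentials. The regularity of the class determines the width of the window.

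We call $\ep:[1,\infty)\to(0,1]$ a \emph{window function} if $\ep(\lambda)$ is nonincreasing and $\lambda\ep(\lambda)$ is nondecreasing. Let $\cV_\ep$ be the space of real distributions $V$ such that, for some $K$,
\begin{equation}\label{class}
|\langle V,\varphi\rangle|\leq K\ep(\lambda)\big(\lambda\|\varphi\|_{L^1}+\|\nabla\varphi\|_{L^1}\big)\quad\text{for all }\varphi\in C^\infty(M),\ \lambda\geq1 .
\end{equation}
The least such $K$ is denoted by $\|V\|_\ep$. By the Hahn--Banach theorem, \eqref{class} says that for each $\lambda$ we can write
\begin{equation}\label{split}
V=V_\lambda+\dv b_\lambda,\qquad \|V_\lambda\|_{L^\infty}\leq K\lambda\ep(\lambda),\quad\|b_\lambda\|_{L^\infty}\leq K\ep(\lambda).
\end{equation}
Thus $\cV_\ep=L^\infty(M)$ for $\ep=\lambda^{-1}$, and $\cV_\ep$ is the H\"older--Zygmund space $C^{\alpha-1}(M)$ for $\ep=\lambda^{-\alpha}$, $0<\alpha<1$. For $\ep=(1+\log\lambda)^{-1}$ it contains the divergence of every vector field with modulus of continuity $1/|\log r|$. The form $\langle V,u^2\rangle$ is infinitesimally bounded relative to $-\Delta_g$, so $H_V$ is self-adjoint with form domain $H^1(M)$ and discrete spectrum. Its eigenfunctions are continuous (see \S\ref{S:review}).

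We measure growth against a \emph{gauge}. This is a positive function $A$ such that, for large $\lambda$, $A(\lambda)$ is nondecreasing and $\lambda^{-n}A(\lambda)$ is nonincreasing. Set
\[
N(\lambda)=\|\one_{[\lambda,\lambda+\ep(\lambda)]}(P)\|_{L^2(M)\to L^q(\Sigma)},
\]
\[
\cN(A)=\limsup_{\lambda\to\infty}\frac{N(\lambda)}{A(\lambda)},\qquad
\cE_V(A)=\limsup_{\lambda\to\infty}\frac{\|e_\lambda^V\|_{L^q(\Sigma)}}{A(\lambda)\|e_\lambda^V\|_{L^2(M)}},
\]
where the last upper limit runs over all eigenfunctions of $H_V$. Both quantities may be infinite. Our main result compares them.

\begin{theorem}\label{T:main}
Let $\ep$ be a window function and $A$ a gauge.
\begin{enumerate}
\item For every $V\in\cV_\ep$ we have $\cE_V(A)\leq C(1+\|V\|_\ep)\,\cN(A)$.
\item Suppose that $\ep(\lambda)\to0$ and $\lambda\ep(\lambda)\to\infty$. For every $\rho>0$ there is $V\in\cV_\ep$ with $\|V\|_\ep\leq\rho$ and $\cE_V(A)\geq c_\rho\,\cN(A)$.
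\end{enumerate}
The constants $C,c_\rho>0$ depend only on $M$, $\Sigma$, $q$ and, for the second, on $\rho$.
\end{theorem}

There is no geometric hypothesis, and the potential in (2) does not depend on $\lambda$. Part (1) is a perturbation argument of the type used in \cite{BSS,BHSS,BP}. The new point is part (2). The next theorem is its counterpart for the window $\lambda^{-1}$, where the potentials are functions.

\begin{theorem}\label{T:bounded}
Let $\ep(\lambda)=\lambda^{-1}$ and let $A$ be a gauge with $\cN(A)=\infty$. Then $\cE_V(A)=\infty$ for all $V$ in a residual subset of $C(M)$, and for all $V$ in a residual subset of $L^p(M)$ if $n/2<p<\infty$. The upper limit is infinite already along simple eigenvalues.
\end{theorem}

Together the two theorems show that, for $\ep=\lambda^{-1}$ and for every $\ep$ as in Theorem \ref{T:main}(2),
\[
\|e^V_\lambda\|_{L^q(\Sigma)}\leq C_VA(\lambda)\|e_\lambda^V\|_{L^2(M)}\ \text{ for all }V\in\cV_\ep
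\quad\Longleftrightarrow\quad N(\lambda)\lesssim A(\lambda),
\]
both sides being understood for large $\lambda$. They have the following concrete consequences.

\begin{corollary}\label{C:main}
\begin{enumerate}
\item Suppose that $M$ has nonpositive sectional curvature, that \eqref{range} holds, and that $\ep=(1+\log\lambda)^{-1}$. For every $V\in\cV_\ep$ and large $\lambda$,
\[
\|e_\lambda^V\|_{L^q(\Sigma)}\leq C_V\lambda^\gamma(\log\lambda)^{-1/2}\|e_\lambda^V\|_{L^2(M)} .
\]
There are arbitrarily small $V\in\cV_\ep$ for which the reverse inequality holds, with another positive constant, along a sequence of eigenfunctions.
\item Let $M$ be arbitrary. If $0<\alpha<1$ and $\alpha\leq2\gamma$, there are arbitrarily small $V\in C^{\alpha-1}(M)$ with $\cE_V(\lambda^{\gamma-\alpha/2})>0$. If $\gamma>1/2$ and $A=o(\lambda^{\gamma-1/2})$ is a gauge, then $\cE_V(A)=\infty$ for generic $V\in C(M)$.
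\item Let $M$ be any flat torus, $\Sigma=M$ and $q=\infty$. Suppose that $0<\alpha\leq\frac{n-1}{n+1}$, or that $n\geq5$ and $0<\alpha\leq1$. Then $\cE_V(\lambda^{(n-1-\alpha)/2})<\infty$ for all $V\in\cV_{\lambda^{-\alpha}}$. So the exponents in (2) cannot be increased in these cases.
\end{enumerate}
\end{corollary}

\begin{proof}
By Lemmas \ref{L:envelope} and \ref{L:quasi} below, $\cN(\lambda^\gamma\ep^{1/2})>0$ on every manifold, provided that $\lambda^\gamma\ep^{1/2}$ is a gauge. With Theorems \ref{T:main} and \ref{T:bounded} this gives (2) and the lower bound in (1). The upper bound in (1) follows from \eqref{logbound} and Theorem \ref{T:main}(1).

On a flat torus, $N(\lambda)^2$ is at most a constant times the number of points of the dual lattice in the shell $\lambda\leq|\xi|\leq\lambda+\ep(\lambda)$. The number of lattice points in a ball of radius $\lambda$ is $c\lambda^n+O(\lambda^{n-1-\frac{n-1}{n+1}})$ by \cite{Hlawka}, and the remainder is $O(\lambda^{n-2})$ for $n\geq5$ by \cite{Gotze}. Hence $N(\lambda)^2\lesssim\lambda^{n-1-\alpha}$ in the stated ranges, and (3) follows from Theorem \ref{T:main}(1).
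\end{proof}

For example, the Laplace eigenfunctions of a generic flat torus are uniformly bounded, but for $n\geq3$ a generic continuous potential produces sup norms $\lambda^{(n-2)/2-o(1)}$. The same growth occurs on every hyperbolic manifold of dimension $n\geq3$. Toth and Zelditch \cite[\S4]{TZ} asked whether a potential on $\mathbb{R}^n/\mathbb{Z}^n$ can break the multiplicities and still have unbounded eigenfunctions. The Laplace eigenspaces of this torus have unbounded dimension, so Theorem \ref{T:bounded} with $A\equiv1$ gives unbounded eigenfunctions with simple eigenvalues for generic continuous potentials, for every $n\geq2$. We prove nothing about smooth potentials.

Behind Theorem \ref{T:main}(2) is a statement that does not involve $\Sigma$ or $q$. Arnol'd \cite{Arnold} observed that a quasimode need not be close to any eigenfunction (see also \cite{CdV}). We show that it becomes so after a potential of the corresponding class is added.

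\begin{theorem}\label{T:quasi}
Let $\ep$ be a window function with $\ep(\lambda)\to0$ and $\lambda\ep(\lambda)\to\infty$, and let $a>0$ and $0<\eta\leq1/2$. Suppose that $\lambda_j\to\infty$ and that $u_j$ are real functions with
\[
\|u_j\|_{L^2(M)}=1,\qquad\|(\Delta_g+\lambda_j^2)u_j\|_{L^2(M)}\leq a\lambda_j\ep(\lambda_j).
\]
Then there is $V\in\cV_\ep$ with $\|V\|_\ep\leq C_\eta a$ such that, along a subsequence, $H_V$ has eigenfunctions $e_j$ with eigenvalues $\lambda_j^2+o(1)$ and $\|e_j-u_j\|_{L^2(M)}\leq\eta$. The constant $C_\eta$ depends only on $M$ and $\eta$.
\end{theorem}

On a surface with a hyperbolic closed geodesic, Eswarathasan and Nonnenmacher \cite{EN}, following Brooks \cite{Brooks}, constructed quasimodes with $\|(\Delta_g+\lambda^2)u\|_{L^2}\lesssim\lambda/\log\lambda$ whose mass converges to the geodesic. Apply Theorem \ref{T:quasi} to their real or imaginary parts. We obtain a potential in the logarithmic class whose exact eigenfunctions put mass at least $1-4\eta^2$ on the geodesic in the limit. For the Laplacian of a hyperbolic surface this mass is at most $1/2$ by \cite{AN}.

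All of our lower bounds rest on the following result, which uses no geometry.

\begin{theorem}\label{T:abstract}
Let $\Omega$ be a $\sigma$-finite measure space and $L$ a self-adjoint operator on the real Hilbert space $L^2(\Omega)$. Let $\delta,\eta>0$, and let $u\in\mathrm{Dom}(L)$ satisfy $\|Lu\|_{L^2}\leq\delta$. Then there are a real $W\in L^\infty(\Omega)$ and $v\in\mathrm{Dom}(L)$ with
\[
(L+W)v=0,\qquad\|v-u\|_{L^2}\leq\eta,\qquad\|W\|_{L^\infty}\leq2^{12}\,\delta/\eta,\qquad\|Wv\|_{L^2}\leq2^{11}\delta .
\]
\end{theorem}

The order $\delta/\eta$ is optimal, as one sees on a two-point space with $L=\delta\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $u=(1,0)$.

The idea of defining a potential by $W=-Lu/u$ goes back to von Neumann and Wigner \cite{NW}. It was used for explicit concentrated solutions by Ionescu and Jerison \cite{IJ}, and B\"ogli and Cuenin \cite{BC} passed from quasimodes to eigenvalues of complex potentials. For an arbitrary real quasimode the obstacle is the zero set of $u$, about which nothing is known. We move this set by adding a small random multiple of $Lu$ to $u$, and then iterate. To reach potentials of negative regularity we use the zero set in the opposite way. A potential placed near it hardly affects the solution, so it can be used to cancel the low frequencies of $W$.

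\subsection*{Outline of the work}
In \S\ref{S:review} we collect standard facts. In \S\ref{S:reduction} we prove Theorem \ref{T:main}(1) and reduce Theorem \ref{T:main}(2) to Proposition \ref{P:key}, a refinement of Theorem \ref{T:quasi}. Theorem \ref{T:abstract} is proved in \S\ref{S:abstract}, Proposition \ref{P:key} in \S\ref{S:key}, and Theorem \ref{T:bounded} in \S\ref{S:bounded}. In \S\ref{S:future} we say what remains open.

\subsection*{Notation}
All functions are real. We write $\|\cdot\|$ for the norm of $L^2(M)$ and $\|\cdot\|_\Sigma$ for that of $L^q(\Sigma)$. The least $K$ with $|\langle V,\varphi\rangle|\leq K(\|\varphi\|_{L^1}+\|\nabla\varphi\|_{L^1})$ for all $\varphi$ is denoted by $\|V\|_{-1}$. Implicit constants depend only on $M$, $\Sigma$ and $q$, unless a subscript shows otherwise. The parameter $\lambda$ is large, and how large may depend on all fixed data. From \S\ref{S:review} on, except in \S\ref{S:abstract},
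\[
L=-\Delta_g-\lambda^2,\qquad S=\rme^{-L/\lambda^2}.
\]

\section{Review of Local Estimates and Perturbation Theory}\label{S:review}

For $0<t\leq1$, the heat kernel $p_t$ of $M$ satisfies (see \cite{LY})
\begin{equation}\label{heat}
p_t(x,y)+\sqrt t\,|\nabla_yp_t(x,y)|\lesssim t^{-n/2}\rme^{-cd_g(x,y)^2/t},\qquad p_t(x,y)\gtrsim t^{-n/2}\ \text{ if }d_g(x,y)\leq\sqrt t .
\end{equation}
If $U$ is bounded, the Trotter formula shows that the kernel of $\rme^{-tH_U}$ lies between $0$ and $\rme^{t\|U\|_{L^\infty}}p_t$.

We need two interior estimates at the scale $\lambda^{-1}$. Both follow by rescaling from \cite[Chapters 8 and 9]{GT}. First, suppose that $V=V_0+\dv b$ with $\|V_0\|_{L^\infty}+\lambda\|b\|_{L^\infty}\leq\lambda^2$, and that $H_Ve=\lambda^2e$. Then $e$ is a weak solution of
\[
\dv(\nabla e-eb)+b\cdot\nabla e+(\lambda^2-V_0)e=0 .
\]
By the De Giorgi--Moser and Caccioppoli estimates, $e$ is continuous and
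\begin{equation}\label{moser}
\sup_{B(x,r)}e^2+r^{2-n}\int_{B(x,r)}|\nabla e|^2\lesssim r^{-n}\int_{B(x,2r)}e^2,\qquad r\leq4/\lambda .
\end{equation}
Second, if $\|U\|_{L^\infty}\leq\lambda^2$, $f\in H^2(M)$ and $r=R/\lambda$ with $R$ fixed, the interior $W^{2,p}$ estimates give
\begin{equation}\label{w2p}
\sup_{B(x,2r)}\big(|f|+\lambda^{-1}|\nabla f|\big)\lesssim_R\Big(\lambda^n\int_{B(x,3r)}f^2\Big)^{1/2}+\lambda^{-2}\|(H_U-\lambda^2)f\|_{L^\infty(B(x,3r))}.
\end{equation}

We also use the stability of simple eigenvalues \cite[Chapters IV and VI]{Kato}.

\begin{itemize}
\item[(P)] Suppose that $H_V$ has a simple eigenvalue with eigenfunction $e$, and that $|\langle V_j-V,u^2\rangle|\leq o(1)\|u\|_{H^1}^2$ uniformly in $u$. Then for large $j$ the operators $H_{V_j}$ have simple eigenvalues converging to the given one, with eigenfunctions converging to $e$ in $L^2$.
\end{itemize}
This applies if $\|V_j-V\|_{-1}\to0$, and also if $V_j\to V$ in $L^p$ with $p>n/2$. In the latter case the eigenfunctions are bounded in $W^{2,p}$, so they converge uniformly.

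The following variant of the splitting arguments of Albert \cite{Albert} and Uhlenbeck \cite{Uhlenbeck} makes an eigenvalue simple while nearly keeping a chosen eigenfunction.

\begin{lemma}\label{L:simple}
Let $U\in L^\infty(M)$ and $H_Ue=Ee$, $e\neq0$. There are $W_t\to0$ in $L^\infty$ and $e_t\to e$ uniformly, as $t\to0$, such that for small $t\neq0$ the number $E$ is a simple eigenvalue of $H_{U+W_t}$ with eigenfunction $e_t$.
\end{lemma}

\begin{proof}
The function $e$ is $C^1$. Take a nonzero $\varphi\geq0$ in $C_0^\infty$, supported in a ball where $e$ does not vanish, and put
\[
e_t=(1+t\varphi)e,\qquad W'=e^{-2}\dv(e^2\nabla\varphi),\qquad W_t=\frac{tW'}{1+t\varphi}.
\]
Then $H_{U+W_t}e_t=Ee_t$. If $H_Uf=Ef$, then $\dv(e^2\nabla(f/e))=0$ in the ball. Testing this against $\varphi f/e$ gives
\[
\int W'f^2=2\int\varphi\,e^2\,|\nabla(f/e)|^2 .
\]
By unique continuation \cite{Aronszajn}, the right side vanishes only if $f$ is a multiple of $e$. So the form $\int W'f^2$ on the eigenspace has exactly one zero eigenvalue. The eigenvalues of $H_{U+W_t}$ near $E$ are $E+t\nu+o(t)$, where $\nu$ runs over the eigenvalues of this form \cite[Chapter VII]{Kato}. Hence at most one of them equals $E$ for small $t\neq0$.
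\end{proof}

\section{Preliminary Reductions for Theorem \ref{T:main}}\label{S:reduction}

The function $N$ can be very irregular, so we first replace it by an envelope. We redefine the single value $N(1)$ to be the norm of $\one_{[0,1+\ep(1)]}(P)$. We also modify the gauge on a bounded interval so that its monotonicity properties hold on $[1,\infty)$. Neither change affects $\cN(A)$ or $\cE_V(A)$. Let
\[
\omega(t)=\min(t^{1/4},t^{-n}),\qquad N^*(\lambda)=\sup_{\mu\geq1}\omega(\mu/\lambda)N(\mu).
\]
This is finite since $N(\mu)\lesssim\mu^{n/2}$. We call $\lambda$ \emph{extremal} if $N(\lambda)\geq\frac12N^*(\lambda)$.

\begin{lemma}\label{L:envelope}
We have $\limsup N^*(\lambda)/A(\lambda)=\cN(A)$. If $\cN(A)>0$, there are extremal $\lambda_j\to\infty$ with $\liminf N(\lambda_j)/A(\lambda_j)\geq\frac12\cN(A)$.
\end{lemma}

\begin{proof}
Note that $\omega(st)\geq\omega(s)\omega(t)$ and $\omega(\mu/\lambda)A(\mu)\leq A(\lambda)$. The second inequality gives $\omega(\mu/\lambda)N(\mu)/A(\lambda)\leq N(\mu)/A(\mu)$, and for bounded $\mu$ the left side is $O(\lambda^{-1/4})$. Since also $N^*\geq N$, the first claim follows.

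Choose $\lambda_j'\to\infty$ with $N(\lambda_j')/A(\lambda_j')\to\cN(A)$, and then $\lambda_j$ with
\[
\omega(\lambda_j/\lambda_j')N(\lambda_j)\geq\tfrac12N^*(\lambda_j').
\]
The right side is bounded away from zero for large $j$, so $\lambda_j\to\infty$. Since $N^*(\lambda_j')\geq\omega(\lambda_j/\lambda_j')N^*(\lambda_j)$, each $\lambda_j$ is extremal. Finally, $N(\lambda_j)/A(\lambda_j)\geq\omega(\lambda_j/\lambda_j')N(\lambda_j)/A(\lambda_j')\geq\frac12N(\lambda_j')/A(\lambda_j')$.
\end{proof}

The next lemma is an orthogonality argument like that of \cite[Lemma 3.1]{BP}. The free parameter $\Gamma$ is needed for the lower bounds.

\begin{lemma}\label{L:quasi}
Write $\ep=\ep(\lambda)$. For $f\in L^2(M)$ and $1\leq\Gamma\leq\lambda/2$,
\begin{equation}\label{quasi}
\|S^2f\|_\Sigma\lesssim N^*(\lambda)\Big(\Gamma^{1/2}\|f\|+\Gamma^{-1/2}\frac{\|SLf\|}{\lambda\ep}\Big).
\end{equation}
Moreover,
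\begin{equation}\label{floor}
N^*(\lambda)\gtrsim\lambda^\gamma\ep^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\mu_0=1$ and $\mu_{i+1}=\mu_i+\ep(\mu_i)$. Partition $[0,\infty)$ into $I_0=[0,\mu_1)$ and $I_i=[\mu_i,\mu_{i+1})$, $i\geq1$. For $l\geq0$, there are $O(2^{-l}\lambda/\ep)$ points $\mu_i$ in $[2^{-l-1}\lambda,2^{-l}\lambda]$, and $O(4^l\lambda/\ep)$ in $[2^l\lambda,2^{l+1}\lambda]$. Since $N(\mu_i)\leq N^*(\lambda)/\omega(\mu_i/\lambda)$, we get
\begin{equation}\label{count}
\sum_iN(\mu_i)^2\sup_{\mu\in I_i}\rme^{-2\mu^2/\lambda^2}\lesssim N^*(\lambda)^2\lambda/\ep .
\end{equation}
If $\mu_i\in[\lambda/4,4\lambda]$, then $|I_i|\approx\ep$ and $N(\mu_i)\lesssim N^*(\lambda)$.

Now use $\|S^2f\|_\Sigma\leq\sum_iN(\mu_i)\|\one_{I_i}(P)S^2f\|$. There are $O(\Gamma)$ intervals meeting $[\lambda-\Gamma\ep,\lambda+\Gamma\ep]$. By the Cauchy--Schwarz inequality they contribute $O(N^*(\lambda)\Gamma^{1/2}\|f\|)$. For the other intervals,
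\[
\|\one_{I_i}(P)S^2f\|\leq m_i\|\one_{I_i}(P)SLf\|,\qquad m_i=\sup_{\mu\in I_i}\frac{\rme^{1-\mu^2/\lambda^2}}{|\mu^2-\lambda^2|}.
\]
We sum directly over $\mu_i\in[\lambda/4,4\lambda]$ and use \eqref{count} elsewhere, to find
\[
\sum N(\mu_i)^2m_i^2\lesssim N^*(\lambda)^2\Big(\sum_{l\geq\Gamma}(\lambda\ep l)^{-2}+\lambda^{-4}\frac\lambda\ep\Big)\lesssim\frac{N^*(\lambda)^2}{\Gamma(\lambda\ep)^2}.
\]
Another use of the Cauchy--Schwarz inequality proves \eqref{quasi}.

By \eqref{count} we also have $\|S^2f\|_\Sigma\lesssim(\lambda/\ep)^{1/2}N^*(\lambda)\|f\|$. Take $f=p_{\lambda^{-2}}(x_0,\cdot)$ with $x_0\in\Sigma$. By \eqref{heat}, $\|f\|\lesssim\lambda^{n/2}$ and $\|S^2f\|_\Sigma\gtrsim\lambda^{n-k/q}$. This gives \eqref{floor}.
\end{proof}

We next control the part of an eigenfunction that $S^2$ removes.

\begin{lemma}\label{L:tail}
Let $V=V_0+\dv b$ with $\|V_0\|_{L^\infty}+\lambda\|b\|_{L^\infty}\leq m\leq\lambda^2$, and let $H_Ve=\lambda^2e$. Then
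\[
\|SLe\|\lesssim m\|e\|,\qquad\|e-S^2e\|_\Sigma\lesssim m\lambda^{\gamma-3/2}\|e\| .
\]
\end{lemma}

\begin{proof}
The equation says that
\begin{equation}\label{weak}
\langle Le,\varphi\rangle=\int(b\cdot\nabla e-V_0e)\varphi+\int e\,b\cdot\nabla\varphi,\qquad\varphi\in H^1(M).
\end{equation}
The choice $\varphi=e$ gives $\|\nabla e\|\lesssim\lambda\|e\|$. Since $\|Sf\|+\lambda^{-1}\|\nabla Sf\|\lesssim\|f\|$, the choice $\varphi=Sf$ then gives the first bound.

For the second, let
\[
G(x)^2=\lambda^n\int_M(1+\lambda d_g(x,y))^{-n-1}e(y)^2\,dy .
\]
Let $0<t\leq2\lambda^{-2}$ and $r=\sqrt t$. Apply \eqref{moser} with radius $r$ and then with radius $4/\lambda$. For all $x,y$ this gives
\[
\sup_{B(y,r)}|e|+r^{1-n}\int_{B(y,r)}|\nabla e|\lesssim\sup_{B(y,2r)}|e|\lesssim(1+\lambda d_g(x,y))^{\frac{n+1}2}G(x).
\]
Put $\varphi=p_t(x,\cdot)$ in \eqref{weak}, cover $M$ by boundedly overlapping balls of radius $r$, and use \eqref{heat}. We obtain
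\[
|\rme^{-tL}Le(x)|\lesssim\big(m+m\lambda^{-1}t^{-1/2}\big)G(x).
\]
Since $e-S^2e=\int_0^{2\lambda^{-2}}\rme^{-tL}Le\,dt$, it follows that $|e-S^2e|\lesssim m\lambda^{-2}G$ at every point. We have $\|G\|_{L^\infty}\lesssim\lambda^{n/2}\|e\|$ and $\|G\|_{L^2(\Sigma)}\lesssim\lambda^{(n-k)/2}\|e\|$. Hence $\|G\|_\Sigma\lesssim\lambda^{\gamma+1/2}\|e\|$, and the lemma follows.
\end{proof}

By \eqref{floor}, if $m=O(\lambda\ep(\lambda))$ in Lemma \ref{L:tail}, then
\begin{equation}\label{tailsmall}
\|e-S^2e\|_\Sigma=O(\lambda^{-1/2})N^*(\lambda)\|e\| .
\end{equation}

\subsection{Proof of Theorem \ref{T:main}(1)}
By \eqref{split}, Lemma \ref{L:tail} applies to $e=e^V_\lambda$ with $m=2\|V\|_\ep\lambda\ep(\lambda)$. Then \eqref{quasi} with $\Gamma=1$ and \eqref{tailsmall} give $\|e\|_\Sigma\lesssim(1+\|V\|_\ep)N^*(\lambda)\|e\|$ for large $\lambda$. Lemma \ref{L:envelope} finishes the proof.

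\subsection{Reduction for Theorem \ref{T:main}(2)}
Closeness in $L^2$ does not by itself give closeness on $\Sigma$. We therefore need one more bound, with a constant independent of $\eta$.

\begin{proposition}\label{P:key}
Theorem \ref{T:quasi} holds, and the $e_j$ can be chosen so that also
\[
\|SLe_j\|\leq C_0\,a\lambda_j\ep(\lambda_j),
\]
where $S$ and $L$ are taken at $\lambda=\lambda_j$, and $C_0$ depends only on $M$.
\end{proposition}

Assume this for now, and suppose that $\cN(A)>0$. Take the extremal $\lambda_j$ of Lemma \ref{L:envelope}. Let $u_j$ be a unit vector in the range of $\one_{[\lambda_j,\lambda_j+\ep(\lambda_j)]}(P)$ with $\|u_j\|_\Sigma=N(\lambda_j)$. Proposition \ref{P:key} applies with $a=3$. We fix a large $j$ in the resulting subsequence and drop it from the notation.

The function $S^2u-u$ lies in the same spectral subspace as $u$, and its $L^2$ norm is $O(\lambda^{-1})$. Hence
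\begin{equation}\label{Su}
\|S^2u\|_\Sigma\geq(1-o(1))N(\lambda).
\end{equation}
By \eqref{quasi} with $\Gamma=1/\eta$, and by extremality,
\[
\|S^2(e-u)\|_\Sigma\lesssim\eta^{1/2}N^*(\lambda)\leq2\eta^{1/2}N(\lambda).
\]
Let $E=\lambda^2+o(1)$ be the eigenvalue of $e$. Applying \eqref{tailsmall} to the potential $V+\lambda^2-E$ gives $\|e-S^2e\|_\Sigma=o(N(\lambda))$.

Fix $\eta$ small, depending only on $M$, $\Sigma$ and $q$. Then $\|e\|_\Sigma\geq N(\lambda)/2$ and $\|e\|\leq3/2$ for large $j$. As $A(\sqrt E)/A(\lambda)\to1$, we conclude that
\[
\cE_V(A)\geq\cN(A)/6,\qquad\|V\|_\ep\leq C_1:=3C_\eta .
\]

If $\rho<C_1$, apply this to the window function $\tilde\ep=(\rho/C_1)\ep$. The resulting potential has $\|V\|_\ep\leq\rho$. An $\ep$-window is covered by $O(C_1/\rho)$ nearby $\tilde\ep$-windows, so the change from $\ep$ to $\tilde\ep$ reduces $\cN(A)$ by at most a factor $O(C_1/\rho)$. Thus Theorem \ref{T:main}(2) follows from Proposition \ref{P:key}.

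\section{Proof of Theorem \ref{T:abstract}}\label{S:abstract}

In this section $L$ is the operator of Theorem \ref{T:abstract}, and $\|\cdot\|$ is the norm of $L^2(\Omega)$. It suffices to reduce the error by a fixed factor at each step.

\begin{lemma}\label{L:step}
If $\|Lu\|\leq\delta$ and $\eta>0$, there are $u'\in\mathrm{Dom}(L)$ and a real $W$ with
\[
\|(L+W)u'\|\leq\delta/4,\qquad\|u'-u\|\leq\eta,\qquad\|W\|_{L^\infty}\leq2^{10}\delta/\eta,\qquad\|Wu'\|\leq\delta .
\]
\end{lemma}

\begin{proof}
Let $\theta=1/8$, $\Lambda=2\delta/\eta$ and $\tau=\theta/\Lambda$. Put $f=\one_{[-\Lambda,\Lambda]}(L)u$ and $w=Lf$. The spectral theorem gives
\[
\|u-f\|\leq\eta/2,\qquad\|w\|\leq\delta,\qquad\|Lw\|\leq\Lambda\delta .
\]
For $|t|\leq\tau$ let
\[
F_t=\{x\in\Omega:|f(x)+tw(x)|<\theta^2\tau|w(x)|\}.
\]
For each $x$, the set of $t$ with $x\in F_t$ has length at most $2\theta^2\tau$. By Fubini's theorem, the average of $\|w\one_{F_t}\|^2$ over $t\in[-\tau,\tau]$ is at most $\theta^2\delta^2$. Fix $t$ with $\|w\one_{F_t}\|\leq\theta\delta$.

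Let $u'=f+tw$. Define $W=-w/u'$ at the points outside $F_t$ where $w\neq0$, and $W=0$ elsewhere. Then $|W|\leq(\theta^2\tau)^{-1}=2^{10}\delta/\eta$ and $|Wu'|\leq|w|$. Also $\|u'-u\|\leq\eta/2+\tau\delta\leq\eta$. Finally,
\[
(L+W)u'=w\one_{F_t}+tLw,
\]
and the norm of this is at most $\theta\delta+\tau\Lambda\delta=\delta/4$.
\end{proof}

Put $\delta_j=4^{-j}\delta$, $\eta_j=2^{-j-1}\eta$ and $u_0=u$. For $j\geq0$, apply Lemma \ref{L:step} to the self-adjoint operator $L+\sum_{i<j}W_i$, the vector $u_j$ and the numbers $\delta_j,\eta_j$. This produces $u_{j+1}$ and $W_j$, with $\|W_j\|_{L^\infty}\leq2^{11-j}\delta/\eta$.

Therefore $W=\sum W_j$ converges in $L^\infty$, with $\|W\|_{L^\infty}\leq2^{12}\delta/\eta$. The $u_j$ converge to some $v$ with $\|v-u\|\leq\eta$ and $\|v-u_{j+1}\|\leq\eta_j$. Since $(L+W)u_j\to0$ and $L+W$ is closed, $(L+W)v=0$. Lastly,
\[
\|Wv\|\leq\sum_j\big(\|W_ju_{j+1}\|+\|W_j\|_{L^\infty}\|v-u_{j+1}\|\big)\leq(1+2^{10})\sum_j\delta_j\leq2^{11}\delta .
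\]
This proves Theorem \ref{T:abstract}.

\section{Proof of Theorem \ref{T:quasi} and Proposition \ref{P:key}}\label{S:key}

For a quasimode as in Theorem \ref{T:quasi}, Theorem \ref{T:abstract} gives a potential of size $\lambda\ep(\lambda)$, which tends to infinity. Such a potential is bounded in $\cV_\ep$ if it oscillates at the scale $\lambda^{-1}$. We first arrange this at a single frequency.

\begin{proposition}\label{P:one}
Let $0<\eta\leq1/2$, and let $\lambda$ be large depending on $M$ and $\eta$. Suppose that $0<\delta\leq\lambda^{3/2}$, $\|U\|_{L^\infty}\leq\delta$, $\|u\|=1$ and $\|Lu\|\leq\delta$. Then there is $W\in L^\infty(M)$ such that $\lambda^2$ is a simple eigenvalue of $H_{U+W}$, with an eigenfunction $e$, and
\[
\|e-u\|\leq\eta,\qquad\|W\|_{L^\infty}+\lambda\|W\|_{-1}\lesssim\eta^{-n-1}\delta,\qquad\|SLe\|\lesssim\delta .
\]
The implicit constants depend only on $M$.
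\end{proposition}

\subsection{Cancelling the local averages of a potential}
Fix $R=R(M)$ such that, for large $\lambda$, every geodesic ball of radius $r=R/\lambda$ has first Dirichlet eigenvalue at most $\lambda^2/4$. Let $\{x_i\}$ be a maximal $r$-separated set and $B_i=B(x_i,r)$. Let $\{Q_i\}$ be a measurable partition of $M$ with $Q_i\subset B_i$. The balls $3B_i$ have bounded overlap. Define
\[
\|f\|_*^2=\lambda^{-n}\sum_i\|f\|_{L^\infty(2B_i)}^2 .
\]
Replacing $2B_i$ by $3B_i$ gives an equivalent norm. If $\|U\|_{L^\infty}\leq\lambda^2$, then \eqref{w2p} and \eqref{heat} give, respectively,
\begin{align}
\|f\|_*+\lambda^{-1}\|\nabla f\|_*&\lesssim\|f\|+\lambda^{-2}\|(H_U-\lambda^2)f\|_*,\label{star1}\\
\|\rme^{-H_U/\lambda^2}f\|_*&\lesssim\|f\| .\label{star2}
\end{align}
In particular $\|\psi\|_*\lesssim\|\psi\|$ when $\psi$ is in the range of $\one_{(-\infty,2\lambda^2]}(H_U)$, and $\|Sf\|_*\lesssim\|f\|$.

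\begin{lemma}\label{L:neutral}
Let $\|U\|_{L^\infty}\leq\lambda^2/2$ and $H_Uv=\lambda^2v$. For $W\in L^\infty(M)$ and $0<\kappa\leq1$, there is $Z\in L^\infty(M)$ such that, for all $f$ and $\psi$,
\begin{align}
\|Z\|_{L^\infty}+\lambda\|W-Z\|_{-1}&\lesssim\kappa^{-n}\|W\|_{L^\infty},\label{Z1}\\
\int(|W|+|Z|)|f\psi|&\lesssim\|W\|_{L^\infty}\|f\|_*\|\psi\|_*,\label{Z2}\\
\Big|\int Zv\psi\Big|&\lesssim\kappa\|W\|_{L^\infty}\|v\|\,\|\psi\|_* .\label{Z3}
\end{align}
\end{lemma}

\begin{proof}
We claim that $v$ vanishes at some point $z_i\in\overline{B_i}$. Otherwise we may assume that $v>0$ there. Let $\phi>0$ be the first Dirichlet eigenfunction of $B_i$. Green's formula then gives the contradiction
\[
\frac{\lambda^2}2\int_{B_i}v\phi\leq\int_{B_i}(-\Delta_gv)\phi\leq\frac{\lambda^2}4\int_{B_i}v\phi .
\]
Let $D_i=B(z_i,\kappa r)\subset2B_i$, and put
\[
Z=\sum_i\Big(\int_{Q_i}W\Big)\frac{\one_{D_i}}{|D_i|}.
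\]
The bound for $\|Z\|_{L^\infty}$ and \eqref{Z2} follow at once. If $\varphi_{D_i}$ is the mean of $\varphi$ on $D_i$, the Poincar\'e inequality on $2B_i$ gives
\[
\Big|\int(W-Z)\varphi\Big|=\Big|\sum_i\int_{Q_i}W(\varphi-\varphi_{D_i})\Big|\lesssim\kappa^{-n}r\|W\|_{L^\infty}\|\nabla\varphi\|_{L^1}.
\]
This proves \eqref{Z1}. On $D_i$ we have $|v|\leq\kappa r\sup_{2B_i}|\nabla v|$. So the left side of \eqref{Z3} is $O(\kappa r\|W\|_{L^\infty}\|\nabla v\|_*\|\psi\|_*)$, and \eqref{star1} finishes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{P:one}}
We alternate between Theorem \ref{T:abstract} and Lemma \ref{L:neutral}. Set
\[
\theta=2^{-n-2},\qquad\delta_j=2\theta^j\delta,\qquad\eta_j=2^{-j-3}\eta,\qquad\kappa_j=c\eta_j,
\]
where $c=c(M)\in(0,1)$ is chosen below. Start with $U_0=U$ and $u_0=u$. Suppose that $U_j$ and $u_j$ have been constructed, with
\begin{equation}\label{induct}
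\|(H_{U_j}-\lambda^2)u_j\|\leq\delta_j,\qquad\|u_j-u\|\leq2\sum_{i<j}\eta_i .
\end{equation}
Theorem \ref{T:abstract} gives $W_j$ and $v_j$ with
\[
H_{U_j+W_j}v_j=\lambda^2v_j,\qquad\|v_j-u_j\|\leq\eta_j,\qquad\|W_j\|_{L^\infty}\lesssim\delta_j/\eta_j,\qquad\|W_jv_j\|\lesssim\delta_j .
\]
In particular $\|v_j\|\leq2$. Let $Z_j$ be given by Lemma \ref{L:neutral} for $U_j+W_j$, $v_j$, $W_j$ and $\kappa_j$, and put $U_{j+1}=U_j+W_j-Z_j$. By \eqref{Z1},
\begin{equation}\label{sizes}
\|W_j\|_{L^\infty}+\|Z_j\|_{L^\infty}+\lambda\|W_j-Z_j\|_{-1}\lesssim\delta_j\eta_j^{-n-1}\lesssim2^{-j}\eta^{-n-1}\delta .
\end{equation}
Since $\delta\leq\lambda^{3/2}$, for large $\lambda$ we have, uniformly in $j$,
\begin{equation}\label{sizes2}
\|W_j\|_{L^\infty}+\|Z_j\|_{L^\infty}\leq\lambda^2\eta_j/2 .
\end{equation}
The same bound holds for $W_j$ before $Z_j$ is chosen. So all the potentials that occur are bounded by $\lambda^2/2$, as Lemma \ref{L:neutral} requires.

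Let $\Pi=\one_{(-\infty,2\lambda^2]}(H_{U_{j+1}})$ and $u_{j+1}=\Pi v_j$. We have $(H_{U_{j+1}}-\lambda^2)v_j=-Z_jv_j$. By the spectral theorem and \eqref{sizes2},
\[
\|u_{j+1}-v_j\|\leq\lambda^{-2}\|Z_jv_j\|\leq\eta_j .
\]
By \eqref{Z3} and \eqref{star2}, testing against unit vectors in the range of $\Pi$,
\[
\|(H_{U_{j+1}}-\lambda^2)u_{j+1}\|=\|\Pi Z_jv_j\|\lesssim\kappa_j\|W_j\|_{L^\infty}\lesssim c\,\delta_j .
\]
The implicit constant here does not depend on $c$. We choose $c$ so that the left side is at most $\theta\delta_j$. Then \eqref{induct} holds for $j+1$.

Let $W=\sum_j(W_j-Z_j)$ and $e=\lim u_j$. Then $H_{U+W}e=\lambda^2e$, $\|e-u\|\leq\eta/2$ and $\|e-v_j\|\leq3\eta_j$. The bounds for $W$ follow from \eqref{sizes}.

It remains to estimate $SLe=-S(Ue)-S(We)$. The first term has norm $O(\delta)$. For the second, observe that
\[
(H_{U+W}-\lambda^2)(e-v_j)=\Big(Z_j-\sum_{i>j}(W_i-Z_i)\Big)v_j .
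\]
By \eqref{sizes2}, the factor in parentheses is bounded by $\lambda^2\eta_j$. Hence \eqref{star1} gives $\|v_j\|_*\lesssim1$ and then $\|e-v_j\|_*\lesssim\eta_j$. Let $\psi=Sf$ with $\|f\|=1$, so that $\|\psi\|+\|\psi\|_*\lesssim1$. By \eqref{Z3} and \eqref{Z2},
\begin{align*}
\Big|\int(W_j-Z_j)e\psi\Big|&\leq\Big|\int W_jv_j\psi\Big|+\Big|\int Z_jv_j\psi\Big|+\int|W_j-Z_j|\,|e-v_j|\,|\psi|\\
&\lesssim\delta_j+\kappa_j\frac{\delta_j}{\eta_j}+\frac{\delta_j}{\eta_j}\,\eta_j\lesssim\delta_j .
\end{align*}
Summing over $j$ gives $\|S(We)\|\lesssim\delta$.

Finally, Lemma \ref{L:simple} makes the eigenvalue simple by arbitrarily small changes of $W$ in $L^\infty$ and of $e$ in $L^2$. The operator $SL$ is bounded, so all three estimates persist. This proves Proposition \ref{P:one}.

\subsection{Passing to a fixed potential}
We now prove Proposition \ref{P:key}. We choose a subsequence inductively and keep the index $j$ for it. Write $\ep_j=\ep(\lambda_j)$ and $h_j=\lambda_j\ep_j$. Let $C'=C'(M,\eta)$ be the constant in the bound for $W$ in Proposition \ref{P:one}, with $\eta/2$ in place of $\eta$. Start with $U_0=0$.

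Suppose that the bounded potential $U_{j-1}$ is known and, if $j\geq2$, also a number $\sigma_{j-1}>0$. Since $\ep\to0$ and $\lambda\ep\to\infty$, we can take $\lambda_j$ so large that Proposition \ref{P:one} applies with $U=U_{j-1}$, $u=u_j$, $\delta=ah_j$ and $\eta/2$. For $j\geq2$ we also require
\[
h_j\geq2h_{j-1},\qquad\ep_j\leq\ep_{j-1}/2,\qquad2C'a\ep_j\leq\sigma_{j-1}.
\]
We obtain a potential $W_j$ with
\[
\|W_j\|_{L^\infty}\leq C'ah_j,\qquad\|W_j\|_{-1}\leq C'a\ep_j .
\]
The operator $H_{U_j}$, where $U_j=U_{j-1}+W_j$, has the simple eigenvalue $\lambda_j^2$, with an eigenfunction $e_j'$ as in that proposition.

By (P) there is $\sigma_j>0$ with the following property. If $\|V-U_j\|_{-1}\leq\sigma_j$, then $H_V$ has an eigenvalue within $1/j$ of $\lambda_j^2$, with an eigenfunction $e_j$ satisfying
\[
\|e_j-e_j'\|\leq\min\big(\eta/2,\ ah_j\lambda_j^{-2}\big).
\]
This completes the inductive step.

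Let $V=\sum_jW_j$. Then $\|V-U_j\|_{-1}\leq2C'a\ep_{j+1}\leq\sigma_j$ for all $j$. So $H_V$ has eigenfunctions $e_j$ with $\|e_j-u_j\|\leq\eta$. Since $SL$ has norm $O(\lambda^2)$, they also satisfy $\|SLe_j\|\lesssim ah_j$. For $\mu\geq1$,
\begin{align*}
|\langle V,\varphi\rangle|&\leq C'a\sum_{\lambda_j\leq\mu}h_j\|\varphi\|_{L^1}+C'a\sum_{\lambda_j>\mu}\ep_j\big(\|\varphi\|_{L^1}+\|\nabla\varphi\|_{L^1}\big)\\
&\leq4C'a\,\ep(\mu)\big(\mu\|\varphi\|_{L^1}+\|\nabla\varphi\|_{L^1}\big).
\end{align*}
Thus $\|V\|_\ep\leq4C'a$. This proves Proposition \ref{P:key}, and with it Theorems \ref{T:quasi} and \ref{T:main}.

\section{Proof of Theorem \ref{T:bounded}}\label{S:bounded}

Here $\lambda\ep(\lambda)=1$, so a fixed background potential is no longer small compared with the window. We deal with this by splitting a quasimode according to the spectrum of the background operator.

\begin{lemma}\label{L:bounded}
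Let $U\in L^\infty(M)$, and let $a>0$ be small depending on $U$. For every large extremal $\lambda$ there is $W$ with $\|W\|_{L^\infty}\lesssim_Ua^{1/2}$ such that $H_{U+W}$ has an eigenfunction $e$, with eigenvalue $\lambda^2+O_U(1)$, satisfying
\[
\|e\|_\Sigma\gtrsim_Ua^{1/2}N(\lambda)\|e\| .
\]
\end{lemma}

\begin{proof}
Let $u$ be a unit vector in the range of $\one_{[\lambda,\lambda+\lambda^{-1}]}(P)$ with $\|u\|_\Sigma=N(\lambda)$. Then \eqref{Su} holds, and $\|(H_U-\lambda^2)u\|\leq K:=3+\|U\|_{L^\infty}$. Write $u=u'+u''$ with $u'=\one_{[-\Gamma,\Gamma)}(H_U-\lambda^2)u$. We have $\|u''\|\leq K/\Gamma$ and $\|Lu''\|\leq2K$. By \eqref{quasi} and extremality,
\[
\|S^2u''\|_\Sigma\lesssim K\Gamma^{-1/2}N(\lambda).
\]
Fix $\Gamma$, depending on $U$, so large that $\|S^2u'\|_\Sigma\geq N(\lambda)/2$.

Divide $[-\Gamma,\Gamma)$ into $O(\Gamma/a)$ intervals of length at most $a$. The corresponding spectral components of $u'$ are orthogonal, so their norms have sum $O((\Gamma/a)^{1/2})$. Normalizing a suitable component, we find $v$ and $E$ with
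\[
\|v\|=1,\qquad|E-\lambda^2|\leq\Gamma,\qquad\|(H_U-E)v\|\leq a,\qquad\|S^2v\|_\Sigma\geq c_Ua^{1/2}N(\lambda).
\]
Apply Theorem \ref{T:abstract} to $H_U-E$ and $v$, with $\eta=c'a^{1/2}$. It gives $W$ and $e$ with
\[
H_{U+W}e=Ee,\qquad\|W\|_{L^\infty}\lesssim a/\eta,\qquad\|e-v\|\leq\eta,\qquad\|We\|\lesssim a .
\]
It follows that $\|L(e-v)\|\lesssim_Ua+\eta$. So \eqref{quasi}, now with parameter $1$, gives
\[
\|S^2(e-v)\|_\Sigma\lesssim_U(a+\eta)N(\lambda).
\]
If $c'$ and $a$ are small depending on $U$, the left side is at most $\frac12c_Ua^{1/2}N(\lambda)$. Finally, \eqref{tailsmall} for the potential $U+W+\lambda^2-E$ gives $\|e-S^2e\|_\Sigma=o(N(\lambda))$. The lemma follows.
\end{proof}

Let $\mathcal B$ be $C(M)$ or $L^p(M)$, $n/2<p<\infty$. For $J\in\mathbb N$, let $\mathcal G_J$ be the set of $V\in\mathcal B$ such that $H_V$ has a simple eigenvalue $\lambda^2$, with $\lambda>J$, whose eigenfunction satisfies
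\begin{equation}\label{GJ}
\|e\|_\Sigma>JA(\lambda)\|e\| .
\end{equation}
A gauge is continuous, so $\mathcal G_J$ is open by (P).

To see that it is dense, take $U\in C(M)$ and a small $a>0$. Since $\cN(A)=\infty$, Lemma \ref{L:envelope} provides extremal $\lambda\to\infty$ with $N(\lambda)/A(\lambda)\to\infty$. By Lemmas \ref{L:bounded} and \ref{L:simple}, there is $W$ with $\|W\|_{L^\infty}\lesssim_Ua^{1/2}$ such that $H_{U+W}$ has a simple eigenvalue larger than $J^2$ for which \eqref{GJ} holds. Approximate $W$ in $L^n(M)$ by continuous functions $W'$ with $\|W'\|_{L^\infty}\leq\|W\|_{L^\infty}$. By (P), $U+W'\in\mathcal G_J$ once the approximation is close enough.

As $a$ is arbitrarily small and $C(M)$ is dense in $\mathcal B$, the set $\mathcal G_J$ is dense. Every $V\in\bigcap_J\mathcal G_J$ has $\cE_V(A)=\infty$ along simple eigenvalues. This proves Theorem \ref{T:bounded}.

\section{Limits of the results and related future work}\label{S:future}

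\subsection{Critically singular potentials}
The potentials of Theorem \ref{T:main}(2) are distributions, and we do not claim that they belong to $L^{n/2}(M)$ or to the Kato class. For those classes we obtain only the lower bounds of Theorem \ref{T:bounded}. On a nonpositively curved manifold, the largest sup norm growth for $V$ in both classes therefore lies between $\lambda^{(n-2)/2-o(1)}$ and the bound $\lambda^{(n-1)/2}(\log\lambda)^{-1/2}$ of \cite{BHSS}. We do not know where in this range it is.

\subsection{Smooth potentials}
Our results say nothing about the exact eigenfunctions of $-\Delta_g$ itself, or of $H_V$ with $V$ smooth. They do restrict how better bounds could be proved. Suppose that an argument gives $\|e^V_\lambda\|_{L^\infty(M)}\leq C_V\lambda^\sigma\|e^V_\lambda\|$ for all continuous $V$, with $0\leq\sigma\leq n$. By Theorem \ref{T:bounded}, the projection $\one_{[\lambda,\lambda+\lambda^{-1}]}(P)$ then has $L^2\to L^\infty$ norm $O(\lambda^\sigma)$. Hence $P$ has $O(\lambda^{2\sigma})$ eigenvalues in $[\lambda,\lambda+\lambda^{-1}]$. On a hyperbolic surface, a power saving that is stable under continuous potentials thus requires a power saving for the number of eigenvalues in such intervals. It would be interesting to find the analogue of Theorem \ref{T:bounded} for $V\in C^s(M)$, $s>0$.

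\begin{thebibliography}{99}

\bibitem{Albert} J. H. Albert, \emph{Genericity of simple eigenvalues for elliptic PDE's}, Proc. Amer. Math. Soc. 48 (1975).

\bibitem{AN} N. Anantharaman and S. Nonnenmacher, \emph{Half-delocalization of eigenfunctions for the Laplacian on an Anosov manifold}, Ann. Inst. Fourier 57 (2007).

\bibitem{Arnold} V. I. Arnol'd, \emph{Modes and quasimodes}, Funct. Anal. Appl. 6 (1972).

\bibitem{Aronszajn} N. Aronszajn, \emph{A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order}, J. Math. Pures Appl. 36 (1957).

\bibitem{Berard} P. H. B\'erard, \emph{On the wave equation on a compact Riemannian manifold without conjugate points}, Math. Z. 155 (1977).

\bibitem{BHSS} M. D. Blair, X. Huang, Y. Sire and C. D. Sogge, \emph{Uniform Sobolev estimates on compact manifolds involving singular potentials}, Rev. Mat. Iberoam. 38 (2022).

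\bibitem{BP} M. D. Blair and C. Park, \emph{$L^q$ estimates on the restriction of Schr\"odinger eigenfunctions with singular potentials}, arXiv preprint (2024).

\bibitem{BSS} M. D. Blair, Y. Sire and C. D. Sogge, \emph{Quasimode, eigenfunction and spectral projection bounds for Schr\"odinger operators on manifolds with critically singular potentials}, J. Geom. Anal. 31 (2021).

\bibitem{BC} S. B\"ogli and J.-C. Cuenin, \emph{Counterexample to the Laptev--Safronov conjecture}, Comm. Math. Phys. 398 (2023).

\bibitem{Brooks} S. Brooks, \emph{Logarithmic-scale quasimodes that do not equidistribute}, Int. Math. Res. Not. (2015).

\bibitem{BGT} N. Burq, P. G\'erard and N. Tzvetkov, \emph{Restrictions of the Laplace--Beltrami eigenfunctions to submanifolds}, Duke Math. J. 138 (2007).

\bibitem{Chen} X. Chen, \emph{An improvement on eigenfunction restriction estimates for compact boundaryless Riemannian manifolds with nonpositive sectional curvature}, Trans. Amer. Math. Soc. 367 (2015).

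\bibitem{CdV} Y. Colin de Verdi\`ere, \emph{Modes and quasi-modes on surfaces: variation on an idea of Andrew Hassell}, arXiv:0902.2095.

\bibitem{EN} S. Eswarathasan and S. Nonnenmacher, \emph{Strong scarring of logarithmic quasimodes}, Ann. Inst. Fourier 67 (2017).

\bibitem{Germain} P. Germain, \emph{$L^2$ to $L^p$ bounds for spectral projectors on thin intervals in Riemannian manifolds}, arXiv:2306.16981.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.

\bibitem{Gotze} F. G\"otze, \emph{Lattice point problems and values of quadratic forms}, Invent. Math. 157 (2004).

\bibitem{HT} A. Hassell and M. Tacy, \emph{Improvement of eigenfunction estimates on manifolds of nonpositive curvature}, Forum Math. 27 (2015).

\bibitem{Hlawka} E. Hlawka, \emph{\"Uber Integrale auf konvexen K\"orpern I}, Monatsh. Math. 54 (1950).

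\bibitem{Hu} R. Hu, \emph{$L^p$ norm estimates of eigenfunctions restricted to submanifolds}, Forum Math. 21 (2009).

\bibitem{HWZ} X. Huang, X. Wang and C. Zhang, \emph{Restriction of Schr\"odinger eigenfunctions to submanifolds}, arXiv:2408.01947.

\bibitem{IJ} A. D. Ionescu and D. Jerison, \emph{On the absence of positive eigenvalues of Schr\"odinger operators with rough potentials}, Geom. Funct. Anal. 13 (2003).

\bibitem{IS} H. Iwaniec and P. Sarnak, \emph{$L^\infty$ norms of eigenfunctions of arithmetic surfaces}, Ann. of Math. 141 (1995).

\bibitem{Kato} T. Kato, \emph{Perturbation theory for linear operators}, 2nd ed., Springer, 1976.

\bibitem{LY} P. Li and S.-T. Yau, \emph{On the parabolic kernel of the Schr\"odinger operator}, Acta Math. 156 (1986).

\bibitem{NW} J. von Neumann and E. Wigner, \emph{\"Uber merkw\"urdige diskrete Eigenwerte}, Phys. Z. 30 (1929).

\bibitem{Sogge} C. D. Sogge, \emph{Concerning the $L^p$ norm of spectral clusters for second-order elliptic operators on compact manifolds}, J. Funct. Anal. 77 (1988).

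\bibitem{TZ} J. A. Toth and S. Zelditch, \emph{Riemannian manifolds with uniformly bounded eigenfunctions}, Duke Math. J. 111 (2002).

\bibitem{Uhlenbeck} K. Uhlenbeck, \emph{Generic properties of eigenfunctions}, Amer. J. Math. 98 (1976).

\end{thebibliography}

\end{document}
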